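\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Three-dimensional memristors under strong voltages]{Global bounded solutions, long-time asymptotics, and hysteresis for a three-dimensional drift-diffusion model for memristors under strong voltages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The drift-diffusion equations for electrons, holes, and any number of ion species are analyzed in a three-dimensional film between two planar electrodes that block the ions. Valences and diffusivities are arbitrary. Data of any size are shown to yield a unique global solution, bounded uniformly in time, provided that the applied voltage is sufficiently strong. The voltage may change its sign. The solutions converge exponentially fast to a steady state for constant voltages and to a time-periodic state for periodic ones. For sinusoidal voltages of large amplitude, the current--voltage curve is proved to become a pinched hysteresis loop in the fast-relaxation limit.
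\end{abstract}

\maketitle

\section{Introduction}

A memristor is a resistor whose conductance depends on the past of the applied signal. It is recognized by its response to an alternating voltage: the current--voltage curve is a loop, and this loop is pinched at the origin \cite{ChKa76}. In oxide films, the effect is attributed to oxygen vacancies, which the electric field moves back and forth and which in turn modify the flow of electrons \cite{SSSW08}.

Such devices are three-dimensional, and they are switched by voltages that change sign and far exceed the thermal voltage. The analysis of the classical drift-diffusion model does not reach this regime. To our knowledge, large solutions are known to be bounded only in at most two space dimensions, their long-time behavior is understood only near thermal equilibrium, and hysteresis has been seen only in simulations. In this paper, we settle these three questions for planar electrodes and strong voltages.

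\subsection{Model equations}

The device is the cylinder $\Omega=\omega\times(0,1)$, $\omega\subset\R^2$, with points $x=(y,\xi)$ and axial unit vector $e_3$. The electrodes are $\Gamma_D=\omega\times\{0,1\}$, and $\Gamma_N=\pa\omega\times(0,1)$ is insulating. The electron density $n$, hole density $p$, ion densities $D_1,\ldots,D_N$, and potential $V$ solve
\begin{align}
  \eps\pa_t n &= \kappa_n\diver(\na n-n\na V) - R(n,p), \label{1.n} \\
  \eps\pa_t p &= \kappa_p\diver(\na p+p\na V) - R(n,p), \label{1.p} \\
  \pa_t D_i &= \kappa_i\diver(\na D_i+z_iD_i\na V), \label{1.D} \\
  \lambda^2\Delta V &= n-p-\textstyle\sum_{i=1}^N z_iD_i+A(x)
  \quad\mbox{in }\Omega,\ t>0. \label{1.V}
\end{align}
Here $z_i$ are the valences, $\kappa_n,\kappa_p,\kappa_i$ the diffusivities, $\lambda$ the Debye length, and $A$ the doping profile. The parameter $\eps$ compares the electronic and ionic time scales and is very small in practice. Given the applied voltage $U(t)$, we prescribe
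\begin{align}
  n(0)=n_I,\quad p(0)=p_I,\quad D_i(0)=D_{i,I} &\quad\mbox{in }\Omega, \label{1.ic} \\
  n=\bar n,\quad p=\bar p,\quad V=U(t)\xi &\quad\mbox{on }\Gamma_D, \label{1.Dir} \\
  \na n\cdot\nu=\na p\cdot\nu=\na V\cdot\nu=0 &\quad\mbox{on }\Gamma_N, \label{1.Neu} \\
  (\na D_i+z_iD_i\na V)\cdot\nu=0 &\quad\mbox{on }\pa\Omega. \label{1.bc}
\end{align}
If $N=1$ and $\eps$, the valence, and the diffusivities equal one, this is the three-species model of \cite{JuNg26}. If $n=p=0$ and $R=0$, it is the Nernst--Planck--Poisson system with blocking electrodes.

\subsection{State of the art}

Weak solutions of low regularity to the three-species model were constructed in \cite{JJZ23}. In two dimensions, J\"ungel and Nguy\~{\^e}n \cite{JuNg26} proved boundedness and uniqueness, time-uniform bounds for boundary data that approach thermal equilibrium, and exponential convergence to steady states close to equilibrium. They state the boundedness in three dimensions as an open problem \cite[Remark 7.4]{JuNg26}. Three-dimensional bounds are available when the diffusion is strengthened at high densities \cite{HJP25,JuVe24}; see the review \cite{Jue26}.

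The difficulty persists without electrons and holes. For blocked ions and a Dirichlet condition for $V$, global regularity is known in two dimensions \cite{BHN94}, and in three dimensions near equilibrium \cite{CILa}. The large-data results in \cite{CILb,Lee23} require two species or equal diffusivities, and they use Dirichlet conditions for all densities or a Robin condition for $V$.

For two species, states with small currents are globally stable \cite{CIL22,KaSu22}. Some restriction on the voltage is needed, as steady states may fail to be unique \cite{Moc82}. The limit $\eps\to0$ was studied in two dimensions in \cite{JJZ23}, where hysteresis was observed numerically. Formal asymptotics for electrolytes under large alternating voltages can be found in \cite{OBB10}.

Strong transport is known to prevent chemotactic blow-up, by mixing \cite{KiXu16}, by shearing \cite{BeHe17}, or by moving mass to an absorbing boundary \cite{HuKi23}. The last mechanism acts on our electrons and holes. The ions, however, cannot leave the device, and the field concentrates them.

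\subsection{Key ideas}

A strong voltage presses the ions into a layer of width $1/|U|$ at one electrode, where their density is of order $|U|$. Thus, no $L^q(\Omega)$ bound with $q>1$ is uniform in the voltage. Our proof rests on three observations.

First, we measure the ions in a norm that is $L^1$ in the normal variable $\xi$ and of Sobolev type in the lateral variable $y$. This norm does not feel the compression. The linear evolution is nonexpansive in it, for every voltage.

Second, the electrodes are equipotential, so the lateral field vanishes on them. Ions in the layer therefore feel only a weak lateral force. The self-consistent normal force is not weak. However, it does not change the column density $\int_0^1D_i\,d\xi$, and the applied field quickly erases its effect on the normal profile. Splitting off the column density, in analogy to the thin-domain method of \cite{RaSe93}, we find a small factor in front of every nonlinear term in Duhamel's formula.

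Third, electrons and holes cannot be treated as a perturbation, since for small $\eps$ they respond fully while the voltage passes through zero. We bound them by the classical monotonicity of the two-species drift terms \cite{GaGr89}, regarding the ions as a doping profile. We show that this argument tolerates doping profiles as singular as a surface charge. The bounds are uniform in $\eps$ and $U$, which allows us to compute the current in the limit $\eps\to0$.

\subsection{Main results}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $H_D^1(\Omega)$ for the $H^1$ functions vanishing on $\Gamma_D$. Let $0=\mu_0<\mu_1\le\cdots$ be the Neumann eigenvalues of $-\Delta_y$ in $\omega$, with orthonormal eigenfunctions $\varphi_j$. Let $\HH^s$ be the space of $f=\sum_jf_j\varphi_j$ with finite norm $|f|_s^2=\sum_j(1+\mu_j)^sf_j^2$, and set
\begin{align*}
  X=L^1(0,1;\HH^{3/4}),\quad Y=L^1(0,1;L^2(\omega)),\quad
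  \gamma_*=\mu_1\min_{1\le i\le N}\kappa_i,\quad \beta=\frac1{64}.
\end{align*}
Our assumptions are the following.

\begin{itemize}
\item[(A1)] Domain: $\omega\subset\R^2$ is a bounded domain that is convex or of class $C^{1,1}$.
\item[(A2)] Data: $N\ge1$, $\lambda,\kappa_n,\kappa_p,\kappa_i>0$, $z_i\neq0$, $0<\eps\le1$, and $A\in L^\infty(\Omega)$.
\item[(A3)] Generation--recombination term: $R(n,p)=R_0(n,p)(np-1)$, where $R_0\ge0$ is bounded and locally Lipschitz continuous on $[0,\infty)^2$.
\item[(A4)] Initial data: $n_I,p_I,D_{i,I}\in L^\infty(\Omega)$ are nonnegative, and $\|n_I\|_\infty$, $\|p_I\|_\infty$, $\|D_{i,I}\|_{H^1(\Omega)}$ are at most $K$.
\item[(A5)] Boundary data: $\bar n,\bar p\in W^{1,\infty}(\Omega)$ are nonnegative and independent of time.
\end{itemize}

The number $K$ is arbitrary. By the \emph{device} we mean all quantities in (A1)--(A3) and (A5) except $\eps$. A voltage $U\in L^\infty(0,\infty)$ is called \emph{$(S,\delta)$-strong} if every time interval of length one contains at most $S$ switching times, $U$ does not change sign between switching times, and
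\begin{align}\label{1.strong}
  \int_t^{t+1}\frac{ds}{1+|U(s)|}\le\delta\quad\mbox{for all }t\ge0.
\end{align}
A constant with $|U|\ge1/\delta$ is $(0,\delta)$-strong. For $a\ge2$, the voltage $a\sin t$ is $(1,\delta)$-strong with $\delta=Ca^{-1}\log a$.

Weak solutions are understood in the standard sense: for every $T>0$, the functions $n-\bar n$, $p-\bar p$, $V-U\xi$ lie in $L^2(0,T;H_D^1(\Omega))$, $D_i$ lies in $L^2(0,T;H^1(\Omega))$, and the time derivatives of the densities lie in the corresponding dual spaces. Let $D_i^0$ be the solution to the linear problem obtained from \eqref{1.D}, \eqref{1.ic}, \eqref{1.bc} by replacing $V$ with $U(t)\xi$.

\begin{theorem}[Global existence and time-uniform bounds]\label{thm.ex}
Let (A1)--(A5) hold and let $S\ge0$. There exist $\delta_0,C_0>0$, depending only on $K$, $S$, and the device, such that for every $(S,\delta)$-strong voltage with $\delta\le\delta_0$, problem \eqref{1.n}--\eqref{1.bc} has a unique global weak solution with bounded nonnegative densities. For all $t\ge0$,
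\begin{align}
  \|n(t)\|_\infty+\|p(t)\|_\infty+\|D_i(t)\|_X &\le C_0, \label{1.bd} \\
  \|D_i(t)-D_i^0(t)\|_X &\le C_0\delta^\beta. \label{1.lin}
\end{align}
Moreover, $D_i$ is bounded in $\Omega\times(0,\infty)$ by a constant that additionally depends on $\|U\|_{L^\infty(0,\infty)}$ and $\|D_{i,I}\|_\infty$, but not on $\eps$.
\end{theorem}

The column density of $D_i^0$ solves the heat equation in $\omega$. Hence, \eqref{1.lin} shows that a strong voltage dissolves ionic filaments up to an error of order $\delta^\beta$, whatever the doping profile.

\begin{theorem}[Exponential convergence]\label{thm.exp}
In the setting of Theorem \ref{thm.ex}, let $0<\gamma<\gamma_*$. There exists $\delta_1\in(0,\delta_0]$, which depends also on $\gamma$ and $\eps$, such that the following holds for $\delta\le\delta_1$. Any two solutions with the same voltage, initial data as in (A4), and the same masses $\int_\Omega D_idx$ satisfy, for some $C>0$,
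\begin{align}\label{1.exp}
  \|n-\tilde n\|_2+\|p-\tilde p\|_2+\sum_{i=1}^N\|D_i-\tilde D_i\|_2
  +\|V-\tilde V\|_{H^1(\Omega)}\le Ce^{-\gamma t}.
\end{align}
If $U$ is constant, all these solutions converge at this rate to one bounded steady state. If $U$ is periodic, they converge at this rate to one bounded solution with the same period. For voltages of one sign with $|U|\ge1/\delta$, the number $\delta_1$ is independent of $\eps$.
\end{theorem}

Our last result concerns the three-species model with Ohmic contacts. With $J_n=n\na V-\na n$ and $J_p=p\na V+\na p$, the electronic current is
\begin{align*}
  I_\eps(t)=\int_\Omega(\kappa_nJ_n+\kappa_pJ_p)\cdot e_3\,dx.
\end{align*}
The ionic and displacement currents carry a factor $\eps$, so $I_\eps$ is the part of the terminal current that survives as $\eps\to0$.

\begin{theorem}[Pinched hysteresis]\label{thm.hys}
Let (A1)--(A5) hold with $N=1$, $z_1=\kappa_1=1$, and $m:=\int_\Omega D_{1,I}dx>0$. Let $\bar n,\bar p$ be constants with $\bar n\bar p=1$, let $\inf n_I>0$ and $\inf p_I>0$, and let $U(t)=a\sin t$. There exist $a_0,c,C>0$ such that for $a\ge a_0$, the family $(I_\eps)$ is bounded in $L^\infty(0,\infty)$ and every weak* limit point $I$ as $\eps\to0$ has the following properties.
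\begin{itemize}
\item[\rm (i)] The loop is pinched: $UI\ge0$ and $|I|\le C|U|$ for a.e.\ $t>0$.
\item[\rm (ii)] The loop is open: there is an interval $\mathcal J\subset(0,\pi/2)$, over which $U$ varies by at least $c\sqrt a$, such that for all integers $j\ge1$ and a.e.\ $s\in\mathcal J$,
\begin{align*}
  I(2\pi j+s)-I(2\pi j+\pi-s)\ge\frac{\kappa_n\bar n\,m}{4\lambda^2}.
\end{align*}
\end{itemize}
\end{theorem}

The voltage has the same value at the two times in (ii). The currents differ because the vacancies are still in transit at the first time and have reached the electrode at the second one.

The required strength of the voltage depends on $K$, just as the admissible small bias in \cite[Theorem 1.4]{JuNg26} depends on the initial data. We make no claim for moderate voltages or for other geometries in three dimensions.

Section \ref{sec.aux} contains auxiliary results, and Section \ref{sec.lin} the linear estimates for the ions. The three theorems are proved in Sections \ref{sec.ex}, \ref{sec.exp}, and \ref{sec.hys}.

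\section{Auxiliary results}\label{sec.aux}

Unless stated otherwise, constants $c,C>0$ are independent of time, $\eps$, $\delta$, and $U$. By (A1), $\HH^2\subset H^2(\omega)$ \cite{Gri85}, and interpolation gives $\HH^s\subset H^s(\omega)$ for $0\le s\le2$. In particular,
\begin{align}\label{2.sob}
  \HH^{3/4}\hookrightarrow L^8(\omega),\quad \HH^{1/4}\hookrightarrow L^{8/3}(\omega),\quad
  \HH^{7/4}\hookrightarrow W^{1,8}(\omega),\quad \HH^{5/4}\hookrightarrow W^{1,8/3}(\omega).
\end{align}
The Gagliardo--Nirenberg inequality $\|f\|_3\le C\|f\|_{H^1}^{4/5}\|f\|_1^{1/5}$ implies for $0<\eta<1$ that
\begin{align}\label{2.GN}
  \|fB\|_2^2+\|f\|_2^2\le\eta\|\na f\|_2^2+C(\|B\|_6)\eta^{-4}\|f\|_1^2.
\end{align}
Let $d(\xi)=\min\{\xi,1-\xi\}$ be the distance to the electrodes.

\begin{lemma}[Electric field]\label{lem.poi}
Let $\phi\in H_D^1(\Omega)$ solve $-\Delta\phi=\rho_1+\rho_2$ with $\na\phi\cdot\nu=0$ on $\Gamma_N$, and set $\varrho=\|\rho_1\|_X+\|\rho_2\|_2$. Then, for a.e.\ $\xi$,
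\begin{align}\label{2.field}
  \|\na\phi\|_6+\|\na\phi(\cdot,\xi)\|_{L^{8/3}(\omega)}
  +d(\xi)^{-1/8}\|\na_y\phi(\cdot,\xi)\|_{L^{8/3}(\omega)}\le C\varrho.
\end{align}
Consequently, for $u\in X$,
\begin{align}\label{2.flux}
  \|u\na\phi\|_Y\le C\varrho\|u\|_X,\qquad \|u\na_y\phi\|_Y\le C\varrho\|d^{1/8}u\|_X.
\end{align}
\end{lemma}

\begin{proof}
With $\alpha=\sqrt{\mu_j}$, the $j$th mode of $\phi$ is given by the symmetric Green function
\begin{align*}
  G_\alpha(\xi,\eta)=\frac{\sinh(\alpha\xi)\sinh(\alpha(1-\eta))}{\alpha\sinh\alpha}
  \quad\mbox{for }\xi\le\eta,
\end{align*}
understood as a limit for $\alpha=0$. From $\sinh\alpha\ge\cosh(\alpha\eta)\sinh(\alpha(1-\eta))$ and the reflection $\xi\mapsto1-\xi$, we obtain
\begin{align*}
  G_\alpha\le2\min\{d(\xi),1/\alpha\}e^{-\alpha|\xi-\eta|},\qquad
  |\pa_\xi G_\alpha|\le2e^{-\alpha|\xi-\eta|}.
\end{align*}
Observe that $\min\{d,1/\alpha\}\le Cd^\sigma(1+\alpha)^{\sigma-1}$ for $0\le\sigma\le1$. If $\rho_2=0$, Minkowski's inequality gives
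\begin{align*}
  |\phi(\xi)|_{7/4}+|\pa_\xi\phi(\xi)|_{3/4}+d(\xi)^{-1/8}|\phi(\xi)|_{5/4}\le C\|\rho_1\|_X.
\end{align*}
If $\rho_1=0$, we use $(1+\alpha)^{3/8}e^{-\alpha|\xi-\eta|}\le C|\xi-\eta|^{-3/8}$ to find that
\begin{align*}
  |\pa_\xi\phi(\xi)|_{1/4}+d(\xi)^{-1/8}|\phi(\xi)|_{5/4}
  \le C\int_0^1|\xi-\eta|^{-3/8}|\rho_2(\eta)|_0\,d\eta\le C\|\rho_2\|_2.
\end{align*}
In this case also $\|\phi\|_{H^2(\Omega)}\le C\|\rho_2\|_2$, since $\int_0^1(|\phi_j''|^2+2\mu_j|\phi_j'|^2+\mu_j^2\phi_j^2)d\xi=\int_0^1\rho_{2,j}^2d\xi$. Now \eqref{2.field} follows from \eqref{2.sob} and $H^1(\Omega)\hookrightarrow L^6(\Omega)$. H\"older's inequality with $1/8+3/8=1/2$ yields \eqref{2.flux}.
\end{proof}

The next lemma is the iteration of Alikakos \cite{Ali79}. We need to record its dependence on the drift.

\begin{lemma}[$L^\infty$ bounds]\label{lem.ali}
Let $u\ge0$ be a weak solution on $(0,T)$ to
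\begin{align*}
  \pa_tu=\kappa\diver(\na u+b(t)ue_3+F)+r,\qquad u(0)\le M,
\end{align*}
where $b$ and $r$ are bounded, $r\le M$, and $|F|\le u|B|$. Assume either (a) $u\le M$ is prescribed on $\Gamma_D$ and there is no flux through $\Gamma_N$, or (b) there is no flux through $\pa\Omega$. Then $u\le C$, where $C$ depends only on $\Omega$, $\kappa$, $M$, $\sup_t(\|B\|_6+\|u\|_1)$, and, in case (b) only, on $\sup|b|$.
\end{lemma}

\begin{proof}
Let $w=(u-M)_+$, $q\ge2$, and $f=w^{q/2}$. We test with $w^{q-1}$, which is justified by first cutting off $w$. In case (a), the term with $b$ is the integral of the $\xi$-derivative of a function vanishing on $\Gamma_D$, so it is zero. In case (b), we add $|b|$ to $|B|$. Since $uw^{q/2-1}\le C(1+f)$ on $\{w>0\}$,
\begin{align*}
  \frac{d}{dt}\|f\|_2^2+\kappa\|\na f\|_2^2\le Cq^2\big(1+\|fB\|_2^2+\|f\|_2^2\big).
\end{align*}
By \eqref{2.GN}, $\frac{d}{dt}\|f\|_2^2+\|f\|_2^2\le Cq^{10}(1+\|f\|_1^2)$. As $w(0)=0$, the numbers $a_q=\max\{1,$ $\sup_t\int_\Omega w^qdx\}$ satisfy $a_q\le Cq^{10}a_{q/2}^2$. Iterating over $q=2^j$ gives $w\le Ca_1$.
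\end{proof}

\begin{lemma}[Strong voltages]\label{lem.theta}
Let $U$ satisfy \eqref{1.strong} and let $c_1,C_1>0$. There exist $c,C>0$ such that for sufficiently small $\delta$ and all $0\le s<t$, with $h=t-s$,
\begin{align}\label{2.theta}
  \exp\bigg(C_1(1+h)-c_1\int_s^t|U|d\tau\bigg)\le\theta(h):=C\exp\bigg({-}\frac{c}{\delta}\min\{h,h^2\}\bigg).
\end{align}
Moreover, $\int_0^\infty h^{-\sigma}\theta(h)dh\le C\delta^{(1-\sigma)/2}$ for $0\le\sigma<1$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality and \eqref{1.strong} give $h^2\le\delta(1+h)\int_s^t(1+|U|)d\tau$. Distinguishing $h\le1$ and $h>1$ proves \eqref{2.theta}. The last claim follows by scaling.
\end{proof}

On a time interval where a function $b(t)$ has one sign, we use the weight
\begin{align*}
  w_b(\xi)=e^\xi\quad\mbox{if }b\ge0,\qquad w_b(\xi)=e^{1-\xi}\quad\mbox{if }b\le0.
\end{align*}
It satisfies $1\le w_b\le e$, $w_b''=w_b$, and $bw_b'=|b|w_b$.

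\begin{lemma}[Removal through the contacts]\label{lem.flush}
Let $b$ have one sign, and let $v(t)\in H_D^1(\Omega)$ solve $\eps\pa_tv=\kappa\diver(\na v+bve_3+F)+r$ with no flux through $\Gamma_N$. Then
\begin{align*}
  \eps\frac{d}{dt}\int_\Omega w_bv^2dx+\kappa\|\na v\|_2^2+\kappa|b|\int_\Omega w_bv^2dx
  \le C\big(\|v\|_2^2+\|F\|_2^2+\|r\|_2^2\big).
\end{align*}
\end{lemma}

\begin{proof}
Test with $2w_bv$, note that $2b\int_\Omega w_bv\pa_\xi v\,dx=-|b|\int_\Omega w_bv^2dx$, and apply Young's inequality.
\end{proof}

\section{Linear estimates for the ions}\label{sec.lin}

We fix an ion species and write $\kappa=\kappa_i$, $b=z_iU$. The voltage is $(S,\delta)$-strong with sufficiently small $\delta$, and $h=t-s$ throughout.

\subsection{The normal direction}

Let $P(t,s)$ be the evolution operator of
\begin{align}\label{3.1d}
  \pa_tf=\kappa\pa_\xi(\pa_\xi f+bf)\quad\mbox{in }(0,1),\qquad
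  \pa_\xi f+bf=0\quad\mbox{at }\xi=0,1.
\end{align}
It preserves positivity and mass, so its norm on $L^1(0,1)$ is one. We set
\begin{align*}
  \Pi(t)=P(t,0)1,\quad P^\perp(t,s)f=P(t,s)f-\Pi(t)\int_0^1fd\xi,\quad
  Q(t,s)g=P(t,s)\pa_\xi g,
\end{align*}
where $g\in W_0^{1,1}(0,1)$ at first.

\begin{lemma}\label{lem.1d}
There is a function $\theta$ of the form \eqref{2.theta} such that, with operator norms on $L^1(0,1)$ and $\vartheta(h):=\min\{1,h^{-1/2}\theta(h)\}$,
\begin{align}\label{3.PQ}
  e^{\gamma_*h}\|Q(t,s)\|\le h^{-1/2}\theta(h),\qquad
  e^{\gamma_*h}\|P^\perp(t,s)\|\le C\vartheta(h).
\end{align}
Furthermore, the function $\pi(t):=\int_0^1d^{1/8}\Pi(t)d\xi$ satisfies $\int_t^{t+1}\pi\,ds\le C\delta^{1/8}$ for $t\ge0$.
\end{lemma}

\begin{proof}
Let $\psi$ solve the adjoint problem $-\pa_s\psi=\kappa(\pa_\xi^2\psi-b\pa_\xi\psi)$ with Neumann conditions and $\psi(t)=\psi_1\in C_c^\infty(0,1)$. Then
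\begin{align*}
  \int_0^1\psi_1Q(t,s)g\,d\xi=-\int_0^1\pa_\xi\psi(s)g\,d\xi.
\end{align*}
Because $b$ does not depend on $\xi$, the derivative $\pa_\xi\psi$ solves the same equation with homogeneous Dirichlet conditions. Both functions are strong solutions. Bernstein's function $W=\psi^2+2\kappa(t-s)(\pa_\xi\psi)^2$ satisfies the Neumann conditions and
\begin{align*}
  -\pa_sW-\kappa(\pa_\xi^2W-b\pa_\xi W)=-4\kappa^2(t-s)(\pa_\xi^2\psi)^2\le0.
\end{align*}
The maximum principle at the time $s'=(s+t)/2$ gives $|\pa_\xi\psi(s')|\le(\kappa h)^{-1/2}\sup|\psi_1|$.

Between two switching times, $w_b\exp(\kappa\int^s(|b|-1)d\tau)$ is a positive solution to the adjoint equation. We compare $\pm\pa_\xi\psi$ with multiples of it, losing a factor $e$ on each of the at most $S(1+h)+1$ such intervals in $(s,s')$. This leads to
\begin{align*}
  |\pa_\xi\psi(s)|\le\exp\bigg(S(1+h)+1-\kappa\int_s^{s'}(|b|-1)d\tau\bigg)(\kappa h)^{-1/2}\sup|\psi_1|.
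\end{align*}
By Lemma \ref{lem.theta}, $Q$ extends to $L^1(0,1)$ and satisfies \eqref{3.PQ}.

Next, $P^\perp(t,s)f=P(t,s)\tilde f$, where $\tilde f=f-\Pi(s)\int_0^1fd\xi$ has mean zero. We can write $\tilde f=\pa_\xi g$ with $g\in W_0^{1,1}(0,1)$ and $\|g\|_{L^1}\le\|\tilde f\|_{L^1}\le2\|f\|_{L^1}$. Thus, $\|P^\perp\|\le2\min\{1,\|Q\|\}$, which implies the second bound in \eqref{3.PQ}.

Finally, while $b\ge0$, an integration by parts shows for every nonnegative solution $f$ to \eqref{3.1d} that
\begin{align}\label{3.mom}
  \frac{d}{dt}\int_0^1\xi^2fd\xi\le2\kappa\int_0^1fd\xi-2\kappa|b|\int_0^1\xi fd\xi.
\end{align}
While $b\le0$, the same holds with $1-\xi$ in place of $\xi$. We take $f=\Pi$ and integrate between switching times. For $\bar d=\int_0^1d\,\Pi\,d\xi$, this gives $\int_t^{t+1}(1+|U|)\bar d\,ds\le C$. The Cauchy--Schwarz inequality and \eqref{1.strong} yield $\int_t^{t+1}\bar d^{1/2}ds\le C\delta^{1/2}$. We conclude by Jensen's inequality, since $\pi\le\bar d^{1/8}$.
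\end{proof}

The function $\ell:=\pi+\vartheta+\delta^\beta$ is bounded and small on average. More precisely, for every $\eta>0$,
\begin{align}\label{3.ell}
  \int_0^th^{-7/8}e^{-\eta h}\ell(t-h)dh+\int_0^\infty h^{-7/8}\vartheta(h)dh\le C(\eta)\delta^\beta.
\end{align}
To see this, split the integrals at $h=\delta^{1/8}$. The part $h<\delta^{1/8}$ is at most $C\delta^{1/64}$. On the remaining part, use $h^{-7/8}\le\delta^{-7/64}$, Lemma \ref{lem.1d}, and $\int_0^\infty\vartheta\,dh\le C\delta^{1/4}$.

\subsection{The three-dimensional problem}

Let $u$ be the weak solution to
\begin{align}\label{3.u}
  \pa_tu=\kappa\diver(\na u+bue_3+F)\quad\mbox{in }\Omega\times(0,T)
\end{align}
with no flux through $\pa\Omega$, where $u(0)\in X\cap L^2(\Omega)$ and $F=(F_y,F_\xi)\in L^\infty(0,T;L^2(\Omega))$. Let $u^0$ be the solution with $F=0$ and the same initial datum.

\begin{lemma}[Key estimate]\label{lem.key}
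Let $0\le\gamma<\gamma_*$, and assume that $\|u(t)\|_X+\|F(t)\|_Y\le Ze^{-\gamma t}$ on $[0,T]$. Then, with $C=C(\gamma)$,
\begin{align}\label{3.a}
  \|d^{1/8}u(t)\|_X\le CZ\ell(t)e^{-\gamma t}.
\end{align}
If, in addition, $\|F_y(t)\|_Y\le Z'\ell(t)e^{-\gamma t}$ on $[0,T]$, then
\begin{align}\label{3.b}
  \|u(t)-u^0(t)\|_X\le C\delta^\beta(Z+Z')e^{-\gamma t}.
\end{align}
Moreover, $\|u^0(t)\|_X\le\|u(0)\|_X$, and $\|u^0(t)\|_X\le C\|u(0)\|_Xe^{-\gamma t}$ if $\int_\Omega u(0)dx=0$.
\end{lemma}

\begin{proof}
Set $\Lambda=(-\Delta_y)^{1/2}$, $E(h)=e^{\kappa h\Delta_y}$, and $g=-\sum_{j\ge1}\mu_j^{-1/2}\varphi_j\int_\omega F_y\cdot\na\varphi_jdy$. The fields $\mu_j^{-1/2}\na\varphi_j$ are orthonormal, so $\|g\|_Y\le\|F_y\|_Y$. We test \eqref{3.u} with $e^{-\kappa\mu_j(t-s)}\varphi_j(y)\psi(\xi,s)$, where $\psi$ is as in the previous proof. This gives Duhamel's formula
\begin{align}\label{3.duh}
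  u(t)=E(t)P(t,0)u(0)+\kappa\int_0^tE(h)\big(\Lambda P(t,s)g(s)+Q(t,s)F_\xi(s)\big)ds.
\end{align}
A bounded operator on $L^1(0,1)$ acts with the same norm on $L^1(0,1;\HH^s)$, as one checks on simple functions. It commutes with $E$ and $\Lambda$. With $\gamma'=(\gamma+\gamma_*)/2$, the eigenfunction expansion shows that
\begin{align}\label{3.heat}
  |E(h)f|_{3/4}\le C(1+h^{-3/8})|f|_0,\qquad |\Lambda E(h)f|_{3/4}\le Ch^{-7/8}e^{-\gamma'h}|f|_0.
\end{align}

We decompose $u=\Pi\Sigma+u^\perp$, where $\Sigma=\int_0^1u\,d\xi$. Since $P$ preserves the mass and $QF_\xi$ has zero mean in $\xi$,
\begin{align}
  \Sigma(t)&=E(t)\Sigma(0)+\kappa\int_0^t\Lambda E(h)\int_0^1g(s)d\xi\,ds, \label{3.Sig} \\
  u^\perp(t)&=E(t)P^\perp(t,0)u(0)+\kappa\int_0^tE(h)\big(\Lambda P^\perp(t,s)g(s)+Q(t,s)F_\xi(s)\big)ds. \label{3.perp}
\end{align}
By \eqref{3.PQ}, \eqref{3.ell}, \eqref{3.heat}, and Lemma \ref{lem.theta}, the $X$ norm of the integral in \eqref{3.perp} is at most
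\begin{align*}
  CZe^{-\gamma t}\int_0^\infty\big(h^{-7/8}\vartheta(h)+(1+h^{-3/8})h^{-1/2}\theta(h)\big)dh\le C\delta^\beta Ze^{-\gamma t}.
\end{align*}
The first term in \eqref{3.perp} is bounded by $C\vartheta(t)e^{-\gamma t}\|u(0)\|_X$. Together with
\begin{align*}
  \|d^{1/8}u\|_X\le\pi|\Sigma|_{3/4}+\|u^\perp\|_X\le\pi\|u\|_X+\|u^\perp\|_X,
\end{align*}
this proves \eqref{3.a}. Under the additional assumption, the $\HH^{3/4}$ norm of the integral in \eqref{3.Sig} is at most
\begin{align*}
  CZ'e^{-\gamma t}\int_0^th^{-7/8}e^{-(\gamma'-\gamma)h}\ell(t-h)dh\le C\delta^\beta Z'e^{-\gamma t}.
\end{align*}
The two integrals make up $u-u^0$, so \eqref{3.b} follows. The bounds for $u^0$ are consequences of $u^0=E(t)P(t,0)u(0)=\Pi E(t)\Sigma(0)+E(t)P^\perp(t,0)u(0)$. Indeed, $E(t)\Sigma(0)$ decays like $e^{-\kappa\mu_1t}$ if $\Sigma(0)$ has mean zero.
\end{proof}

\section{Existence of a global bounded solution}\label{sec.ex}

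\subsection{An approximate problem}

We write $V=U(t)\xi+\phi$ with $\phi\in H_D^1(\Omega)$. Following \cite{JJZ23,JuNg26}, we use the cutoff $T_k(u)=\max\{0,\min\{k,u\}\}$, but only in the nonlinear terms:
\begin{equation}\label{4.app}
\begin{aligned}
  \eps\pa_tn&=\kappa_n\diver\big(\na n-Une_3-T_k(n)\na\phi\big)-R(T_k(n),T_k(p)), \\
  \eps\pa_tp&=\kappa_p\diver\big(\na p+Upe_3+T_k(p)\na\phi\big)-R(T_k(n),T_k(p)), \\
  \pa_tD_i&=\kappa_i\diver\big(\na D_i+z_iUD_ie_3+z_iT_k(D_i)\na\phi\big), \\
  -\lambda^2\Delta\phi&=p-n+f,\qquad f:=\textstyle\sum_iz_iD_i-A.
\end{aligned}
\end{equation}
The initial and Dirichlet data are unchanged, and the no-flux conditions refer to the truncated fluxes.

The fluxes grow at most linearly in the $L^2(\Omega)$ norms of the densities, and the source terms are bounded. Hence, the Leray--Schauder argument of \cite[Section 3.1]{JuNg26}, which does not use the space dimension, provides a weak solution on any interval $(0,T)$. Its densities lie in $C^0([0,T];L^2(\Omega))$. They are nonnegative, as one sees by testing with their negative parts, since $T_k$ vanishes on $(-\infty,0]$ and $R(0,p),R(n,0)\le0$.

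Furthermore, $D_i\in C^0([0,T];X)$. Indeed, $T_k(D_i)\na\phi\in L^\infty(0,T;L^2(\Omega))$. If we estimate \eqref{3.duh} in $L^1(0,1;\HH^{7/8})$, the kernels are bounded by $Ch^{-15/16}$ on $(0,T)$. Thus, $D_i$ is bounded in this space, and we interpolate with $C^0([0,T];L^2(\Omega))$.

\subsection{Bounds for the electrons and holes}

\begin{lemma}\label{lem.np}
Let a solution to \eqref{4.app} satisfy $\|D_i(t)\|_X\le K+1$ on $[0,T']$ for all $i$. Then $n,p\le C$ in $\Omega\times(0,T')$, where $C$ depends only on $K$ and the device.
\end{lemma}

\begin{proof}
Let $M$ bound $n_I,p_I,\bar n,\bar p$, and set
\begin{align*}
  u_n&=(n-M)_+,\quad u_p=(p-M)_+,\quad W=\|\na u_n\|_2^2+\|\na u_p\|_2^2, \\
  \Psi&=g(n)-g(p),\quad\mbox{where }g(u)=\int_M^{\max\{u,M\}}T_k(\sigma)d\sigma.
\end{align*}
We test the first two equations with $u_n/\kappa_n$ and $u_p/\kappa_p$. The terms with $U$ vanish, as in Lemma \ref{lem.ali}. The other drift terms add up to $\int_\Omega\na\Psi\cdot\na\phi\,dx$, and $\Psi\in H_D^1(\Omega)$. The Poisson equation, $-R\le\sup R_0$, and the Poincar\'e inequality give
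\begin{align}\label{4.L2}
  \frac\eps2\frac{d}{dt}\bigg(\frac{\|u_n\|_2^2}{\kappa_n}+\frac{\|u_p\|_2^2}{\kappa_p}\bigg)+W+\frac{\mathcal N}{\lambda^2}
  \le\frac1{\lambda^2}\int_\Omega\Psi f\,dx+CW^{1/2},
\end{align}
where $\mathcal N=\int_\Omega\Psi(n-p)dx$.

Since $0\le g'(u)\le u$, we have $0\le\Psi^2\le(n+p)\Psi(n-p)$. By the H\"older and Sobolev inequalities,
\begin{align*}
  \|\Psi\|_{8/7}^2&\le\|n+p\|_{4/3}\,\mathcal N\le C(1+W^{1/2})\mathcal N, \\
  \|\pa_\xi\Psi\|_{8/7}&\le\|n\|_{8/3}\|\na u_n\|_2+\|p\|_{8/3}\|\na u_p\|_2\le C(1+W).
\end{align*}
According to \eqref{2.sob}, $f$ is bounded in $L^1(0,1;L^8(\omega))$. Averaging over $\xi$-intervals of length $\eta\le1$, we infer that
\begin{align*}
  \int_\Omega\Psi f\,dx&\le C\sup_\xi\|\Psi(\cdot,\xi)\|_{L^{8/7}(\omega)}
  \le C\eta^{-7/8}\|\Psi\|_{8/7}+C\eta^{1/8}\|\pa_\xi\Psi\|_{8/7} \\
  &\le\mathcal N+C(\eta)(1+W^{1/2})+C\eta^{1/8}(1+W).
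\end{align*}
For sufficiently small $\eta$, the right-hand side of \eqref{4.L2} is at most $\mathcal N/\lambda^2+W/2+C$. Since $u_n$ and $u_p$ vanish initially, the Poincar\'e inequality and Gronwall's lemma bound $\|n\|_2+\|p\|_2$ independently of $\eps$, $k$, and $T'$. Lemma \ref{lem.poi} then bounds $\|\na\phi\|_6$. We conclude with Lemma \ref{lem.ali}(a), applied in the time variable $t/\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.ex}}

By (A4), $\|D_{i,I}\|_X\le K$. Let $T'\in(0,T]$ be the largest time such that $\|D_i\|_X\le K+1$ on $[0,T']$ for all $i$. On this interval, Lemma \ref{lem.np} shows that Lemma \ref{lem.poi} applies to $\phi$ with $\varrho\le C$.

The function $D_i$ solves \eqref{3.u} with $F=z_iT_k(D_i)\na\phi$, and $\|F\|_Y\le C$ by \eqref{2.flux}. We use Lemma \ref{lem.key} with $\gamma=0$. Estimates \eqref{2.flux} and \eqref{3.a} give
\begin{align*}
  \|F_y(t)\|_Y\le C\|d^{1/8}D_i(t)\|_X\le C\ell(t).
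\end{align*}
Therefore, \eqref{3.b} yields $\|D_i-D_i^0\|_X\le C\delta^\beta$ on $[0,T']$, where $C$ depends only on $K$, $S$, and the device. We choose $\delta_0$ so small that Section \ref{sec.lin} applies and $C\delta_0^\beta\le1/2$. Then $\|D_i\|_X\le K+1/2$ on $[0,T']$, and $T'=T$ by continuity. This proves \eqref{1.bd} and \eqref{1.lin} for the approximate solution.

By Lemma \ref{lem.ali}(b), $D_i$ is bounded independently of $k$, $\eps$, and $T$. If $k$ exceeds the bounds for all densities, the cutoff is inactive, and we have found a solution to \eqref{1.n}--\eqref{1.bc} on $(0,T)$.

It remains to prove uniqueness. For two solutions with bounded densities, $\na V$ and $\na\tilde V$ lie in $L^\infty(0,T;L^6(\Omega))$ by Lemma \ref{lem.poi}. Let $u$ be the difference of any two corresponding densities. Its drift term has the form $u\na V+\tilde u\na(V-\tilde V)$ with bounded $\tilde u$. We test with $u$ and use \eqref{2.GN}, the Poisson equation, and the local Lipschitz continuity of $R$. This gives $\frac{d}{dt}\sum\|u\|_2^2\le C\sum\|u\|_2^2$, where the sum runs over all species and $C$ may depend on $\eps$ and on the two solutions. Hence, the solutions coincide. As $T$ is arbitrary, the theorem follows. \qed

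\section{Exponential convergence}\label{sec.exp}

We prove Theorem \ref{thm.exp}. Consider two bounded solutions with the same voltage and the same ion masses that satisfy \eqref{1.bd}. Set $v_n=n-\tilde n$, $v_p=p-\tilde p$, $u_i=D_i-\tilde D_i$, $\psi=V-\tilde V$, and, for fixed $T>0$,
\begin{align*}
  \mathcal E(t)=\|v_n\|_2+\|v_p\|_2+\sum_{i=1}^N\|u_i\|_X,\qquad
  Z=\sup_{0\le t\le T}e^{\gamma t}\mathcal E(t)<\infty.
\end{align*}
Lemma \ref{lem.poi} applies to $\phi$ and $\tilde\phi$ with $\varrho\le C$, and to $\psi$ with $\varrho\le C\mathcal E$.

{\em Step 1: The ions.} The function $u_i$ solves \eqref{3.u} with $F=z_i(u_i\na\phi+\tilde D_i\na\psi)$, and $\|F\|_Y\le C\mathcal E$ by \eqref{2.flux}. We apply \eqref{3.a} to $u_i$ with the rate $\gamma$ and to $\tilde D_i$ with the rate zero:
\begin{align*}
  \|F_y\|_Y\le C\|d^{1/8}u_i\|_X+C\mathcal E\|d^{1/8}\tilde D_i\|_X\le CZ\ell(t)e^{-\gamma t}.
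\end{align*}
Since $u_i$ has zero mass, Lemma \ref{lem.key} implies that
\begin{align}\label{5.ions}
  \|u_i(t)\|_X\le C\big(\mathcal E(0)+\delta^\beta Z\big)e^{-\gamma t}.
\end{align}

{\em Step 2: The electrons and holes.} We use Lemma \ref{lem.flush} for $v_n$ with $b=-U$, $F=-v_n\na\phi-\tilde n\na\psi$, and $r=R(\tilde n,\tilde p)-R(n,p)$. By \eqref{2.GN} and \eqref{1.bd}, $\|F\|_2^2+\|r\|_2^2\le\eta\|\na v_n\|_2^2+C(\eta)\mathcal E^2$ for any $\eta>0$. The function $v_p$ is treated in the same way with $b=U$. Between switching times, $\mathcal Y=\int_\Omega(w_{-U}v_n^2+w_Uv_p^2)dx$ therefore satisfies
\begin{align*}
  \eps\frac{d\mathcal Y}{dt}+(c_1|U|-C_1)\mathcal Y\le C_1\sum_i\|u_i\|_X^2.
\end{align*}
At a switching time, $\mathcal Y$ grows at most by the factor $e$. Consequently,
\begin{align*}
  \mathcal Y(t)&\le\Theta(t,0)\mathcal Y(0)+\frac{C_1}\eps\int_0^t\Theta(t,s)\sum_i\|u_i(s)\|_X^2ds, \\
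  \Theta(t,s)&=\exp\bigg(S(1+t-s)+\frac1\eps\int_s^t(C_1-c_1|U|)d\tau\bigg).
\end{align*}
By Lemma \ref{lem.theta}, $\Theta(t,s)\le C(\eps)e^{-3\gamma_*(t-s)}$ if $\delta$ is small, depending on $\eps$. If $U$ has one sign and $|U|\ge1/\delta$, we may take $S=0$. Then $\Theta(t,s)\le e^{-3\gamma_*(t-s)/\eps}$ as soon as $c_1/\delta\ge C_1+3\gamma_*$. In both cases, \eqref{5.ions} gives
\begin{align}\label{5.np}
  \|v_n(t)\|_2+\|v_p(t)\|_2\le C\big(\mathcal E(0)+\delta^\beta Z\big)e^{-\gamma t},
\end{align}
and $C$ is independent of $\eps$ in the second case.

{\em Step 3: End of the proof.} Adding \eqref{5.ions} and \eqref{5.np}, we find that $Z\le C\mathcal E(0)+C\delta^\beta Z$. For small $\delta$, this means $\mathcal E(t)\le C\mathcal E(0)e^{-\gamma t}$ for all $t>0$, and Lemma \ref{lem.poi} controls $\|\psi\|_{H^1(\Omega)}$. From now on, constants may depend on $\sup|U|$ and the upper bounds for $D_i$, $\tilde D_i$. Testing the equation for $u_i$ with $u_i$ and using \eqref{2.GN} yields
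\begin{align*}
  \frac{d}{dt}\|u_i\|_2^2+2\gamma_*\|u_i\|_2^2\le C\big(\|u_i\|_1^2+\|\na\psi\|_2^2\big)\le C\mathcal E^2.
\end{align*}
This proves \eqref{1.exp}.

Let $U$ have the period $\tau$. The solution shifted by $\tau$ has the same voltage, masses, and bounds, so \eqref{1.exp} applies to the solution and its shift. Summing a geometric series, we see that the shifts by $j\tau$ converge as $j\to\infty$, uniformly in $t\ge0$. The limit is $\tau$-periodic and bounded, and it attracts the solution at the rate $\gamma$. It is a weak solution, since the potentials converge in $H^1(\Omega)$ and the gradients of the densities are bounded in $L^2$ on time intervals of fixed length. By \eqref{1.exp}, it does not depend on the initial data. If $U$ is constant, \eqref{1.exp} holds uniformly for all shifts $\tau>0$. Then the solution has a limit as $t\to\infty$, which is a steady state. \qed

\section{Pinched hysteresis}\label{sec.hys}

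We prove Theorem \ref{thm.hys} and write $D=D_1$. For large $a$, Theorem \ref{thm.ex} applies to all $\eps\in(0,1]$ with $\delta=Ca^{-1}\log a$. As $n$ and $p$ take the same values on both electrodes,
\begin{align}\label{6.I}
  I_\eps=\int_\Omega(\kappa_nn+\kappa_pp)(U+\pa_\xi\phi)dx,
\end{align}
which is bounded uniformly in $\eps$ and $t$. Let $I_\eps\rightharpoonup^*I$ along a sequence $\eps\to0$.

\subsection{The loop is pinched}

Since $\Delta V$ is bounded and $R\le C\min\{n,p\}$, comparison with $c\,e^{-Ct/\eps}$ shows that $n$ and $p$ are strictly positive on bounded time intervals; see \cite[Lemma 4.2]{JuNg26}. We may thus test \eqref{1.n} and \eqref{1.p} with $\log(n/\bar n)-\phi$ and $\log(p/\bar p)+\phi$. The gradients of these functions are $-J_n/n+Ue_3$ and $J_p/p-Ue_3$. For
\begin{align*}
  H=\int_\Omega\bigg(n\log\frac n{\bar n}-n+p\log\frac p{\bar p}-p+\frac{\lambda^2}2|\na\phi|^2\bigg)dx,
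\end{align*}
we obtain, because of $\bar n\bar p=1$ and $R\log(np)\ge0$,
\begin{align*}
  \eps\frac{dH}{dt}+\int_\Omega\bigg(\kappa_n\frac{|J_n|^2}n+\kappa_p\frac{|J_p|^2}p\bigg)dx
  \le UI_\eps+\eps\langle\pa_tD,\phi\rangle.
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{1.bd}, the integral is at least $I_\eps^2/C$, where $C$ is independent of $a$ and $\eps$. For fixed $a$, the function $H$ is bounded uniformly in $\eps$. The same holds for $\langle\pa_tD,\phi\rangle$ in $L^2_{\rm loc}$, since $D$ and $\|\na V\|_2$ are bounded. We multiply by a nonnegative test function of time and let $\eps\to0$. Weak lower semicontinuity gives $I^2\le CUI$ a.e., which proves (i).

\subsection{A formula for the current}

At times with $U>2$, we define
\begin{align*}
  \chi(\xi)=\frac{1-e^{-U\xi}}{1-e^{-U}}-\xi,\qquad \tilde\chi(\xi)=\chi(1-\xi),\qquad
  \Xi=\kappa_n\bar n\chi-\kappa_p\bar p\tilde\chi.
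\end{align*}
The function $\chi$ vanishes at $\xi=0,1$, solves $\chi''+U\chi'=-U$, and satisfies
\begin{align}\label{6.chi}
  \max\{0,1-\xi-e^{-U\xi}\}\le\chi\le1-\xi,\qquad |\chi'|\le1+2Ue^{-U\xi}.
\end{align}
Let $f=\int_\omega D^0dy$. This is a nonnegative solution to \eqref{3.1d} with $\kappa=1$, $b=U$, and mass $m$.

\begin{lemma}\label{lem.cur}
There exists a function $I_0$ such that, for a.e.\ $t$ with $U(t)>2$,
\begin{align*}
  \bigg|I(t)-I_0(U(t))-\frac1{\lambda^2}\int_0^1f\,\Xi\,d\xi\bigg|\le C\big(U(t)^{-1/2}+\delta^\beta\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $v_n=n-\bar n$ and $v_p=p-\bar p$. Since $\int_\Omega\pa_\xi\phi\,dx=0$, formula \eqref{6.I} reads
\begin{align*}
  I_\eps=(\kappa_n\bar n+\kappa_p\bar p)|\omega|U+\int_\Omega(\kappa_nv_n+\kappa_pv_p)(U+\pa_\xi\phi)dx.
\end{align*}
Testing \eqref{1.n} with $\chi$ and \eqref{1.p} with $\tilde\chi$ gives
\begin{align*}
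  \kappa_nU\int_\Omega v_ndx&=\kappa_n\int_\Omega(\bar n+v_n)\pa_\xi\phi\,\chi'dx-\int_\Omega R\chi\,dx-\eps\langle\pa_tv_n,\chi\rangle, \\
  \kappa_pU\int_\Omega v_pdx&=-\kappa_p\int_\Omega(\bar p+v_p)\pa_\xi\phi\,\tilde\chi'dx-\int_\Omega R\tilde\chi\,dx-\eps\langle\pa_tv_p,\tilde\chi\rangle.
\end{align*}
By the Poisson equation, the terms with $\bar n$ and $\bar p$ add up to $\lambda^{-2}\int_\Omega(p-n+D-A)\Xi\,dx$. We set
\begin{align*}
  I_0(U)=(\kappa_n\bar n+\kappa_p\bar p)|\omega|U+\frac1{\lambda^2}\int_\Omega(\bar p-\bar n-A)\Xi\,dx.
\end{align*}
According to \eqref{1.lin}, replacing $D$ by $D^0$ costs $C\delta^\beta$.

For the remaining terms, we use $|R|\le C(|v_n|+|v_p|)$, \eqref{2.field}, \eqref{6.chi}, and $\|v_n(\cdot,\xi)\|_{L^2(\omega)}\le\xi^{1/2}\|\na v_n\|_2$. For instance,
\begin{align*}
  \int_\Omega|v_n\pa_\xi\phi\,\chi'|dx\le C\|v_n\|_2+CU^{-1/2}\|\na v_n\|_2.
\end{align*}
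Apart from the terms with the factor $\eps$, the total error is therefore at most
\begin{align*}
  C\delta^\beta+CU^{-1/2}(1+\mathcal G_\eps),\qquad
  \mathcal G_\eps=\sum_{v\in\{v_n,v_p\}}\big(U\|v\|_2^2+\|\na v\|_2^2\big).
\end{align*}

Lemma \ref{lem.flush} applies to $v_n$ and $v_p$ with a right-hand side bounded independently of $a$ and $\eps$. Hence, $\limsup_{\eps\to0}\int\zeta\mathcal G_\eps dt\le C\int\zeta dt$ for every nonnegative $\zeta\in C_c^\infty(\{U>2\})$. The terms with the factor $\eps$ tend to zero in the sense of distributions, because $v_n,v_p$ are bounded and $\chi$ is smooth in time. The claimed inequality thus holds against all nonnegative test functions, and therefore almost everywhere.
\end{proof}

\subsection{The loop is open}

Let $t_0=2\pi j$ with $j\ge1$, and set
\begin{align*}
  \xi_*(s)=1-a(1-\cos s),\qquad \xi_0=\frac{\kappa_n\bar n}{8(\kappa_n\bar n+\kappa_p\bar p)},\qquad
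  \mathcal J=\big\{s\in(0,\tfrac\pi2):\tfrac12\xi_0<\xi_*(s)<\xi_0\big\}.
\end{align*}
For $s\in\mathcal J$, we have $s\le Ca^{-1/2}$, and the voltage $u:=a\sin s$ satisfies $u^2=a(1-\xi_*)(1+\cos s)$. Thus, $u\ge c\sqrt a$, and $u$ varies by at least $c\sqrt a$ over $\mathcal J$ if $a$ is large. Below, $o(1)$ refers to $a\to\infty$ and is uniform in $j$ and $s\in\mathcal J$. The function $\Xi$ is the same at the times $t_0+s$ and $t_0+\pi-s$.

{\em Step 1: Rising voltage.} On $(t_0-\pi,t_0)$, we have $U\le0$. The reflected version of \eqref{3.mom} shows that $q=\int_0^1(1-\xi)^2fd\xi$ satisfies $q'\le2m-2|U|q$. Therefore,
\begin{align*}
  q(t_0)\le me^{-4a}+2m\int_0^\pi e^{-2a(1-\cos\tau)}d\tau\le Ca^{-1/2}.
\end{align*}
Afterwards, $\xi_*'(\tau)=-U(t_0+\tau)$. As long as $0\le\xi_*\le1$, it follows that
\begin{align*}
  \frac{d}{d\tau}\int_0^1(\xi-\xi_*)^2f(\xi,t_0+\tau)d\xi=2m-2(1-\xi_*)f|_{\xi=1}-2\xi_*f|_{\xi=0}\le2m.
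\end{align*}
Hence, $\int_0^1(\xi-\xi_*)^2fd\xi\le Ca^{-1/2}$ at the time $t_0+s$, i.e., the vacancies are concentrated near $\xi_*(s)\in(\xi_0/2,\xi_0)$. By \eqref{6.chi}, $\Xi\ge\kappa_n\bar n(1-e^{-u\xi})-(\kappa_n\bar n+\kappa_p\bar p)\xi$. The choice of $\xi_0$ gives
\begin{align}\label{6.rise}
  \int_0^1f(\xi,t_0+s)\,\Xi\,d\xi\ge\frac78\kappa_n\bar n\,m-o(1).
\end{align}

{\em Step 2: Falling voltage.} The function $g(\xi,t)=m^{-1}\int_\xi^1f(\eta,t)d\eta$ takes values in $[0,1]$ and solves
\begin{align*}
  \pa_tg=\pa_\xi^2g+U\pa_\xi g,\qquad g(0,t)=1,\quad g(1,t)=0.
\end{align*}
Between the times $t_1=t_0+\pi/2$ and $t_0+\pi-s$, we have $U\ge u$. On this interval, $e^{-u\xi}+e^{1-\xi}e^{-(u-1)(t-t_1)}$ is a supersolution, since it decreases in $\xi$ and solves the equation with $U$ replaced by $u$. It dominates $g$ on the parabolic boundary. The interval is longer than one for large $a$, so $g(\xi,t_0+\pi-s)\le e^{-u\xi}+e^{2-u}$. Using $\Xi\le\kappa_n\bar n(1-e^{-u\xi})/(1-e^{-u})$ and integrating by parts, we arrive at
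\begin{align}\label{6.fall}
  \int_0^1f(\xi,t_0+\pi-s)\,\Xi\,d\xi\le\frac{\kappa_n\bar n\,m}{1-e^{-u}}\int_0^1ue^{-u\xi}g\,d\xi
  \le\frac12\kappa_n\bar n\,m+o(1).
\end{align}

{\em Step 3: Conclusion.} We apply Lemma \ref{lem.cur} at both times. The terms $I_0(u)$ cancel, and \eqref{6.rise}--\eqref{6.fall} yield
\begin{align*}
  I(t_0+s)-I(t_0+\pi-s)\ge\frac{3\kappa_n\bar n\,m}{8\lambda^2}-o(1)\quad\mbox{for a.e.\ }s\in\mathcal J.
\end{align*}
This proves (ii) for sufficiently large $a$. \qed

\begin{remark}[Two space dimensions]\rm
A rectangular two-dimensional device is the special case in which $\omega$ is a rectangle and the data are independent of one lateral variable. By uniqueness, so is the solution. Hence, the three theorems also apply to such devices, where they complement the small-bias results of \cite{JuNg26}.
\end{remark}

\end{document}
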